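\documentclass[twocolumn,nofootinbib,aps,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}

\begin{document}
\title{A statistical conservation law at all scales of a turbulent flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turbulence easily pulls particles apart. It cannot, however, let a particle
escape from a material surface. In a $d$-dimensional isotropic incompressible
flow the separation $R$ of two tracers is known to conserve
$\left<R^{-d}\right>$, but only while the flow between them is linear
[Frishman et al., Phys. Rev. E 91, 033018 (2015)]. Later generalizations of this
law share the restriction. In this work we remove it. We show that
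$\left<\bR\cdot\bA/R^{d}\right>$, where $\bA$ is a material area element carried
by one of the tracers, is exactly conserved at all times and for every fixed
initial separation, including the inertial range. Incompressibility is not
needed, and the old law is recovered in a linear incompressible flow. We also
obtain a fluctuation relation between forward and backward dispersion that holds
at all scales. We then prove that the new law is essentially unique. A scalar
function of the separation and of the deformation at one particle, conserved in
four incompressible flows with linearly independent spectra, is a sum of terms
$\bR\cdot\bA/R^{d}$ and $\bR\cdot\bA$ and of a term independent of the
separation. In particular, no non-constant function of $R$ alone is universally
conserved. Further laws, with elements attached to both particles, are derived
as well.
\end{abstract}

\maketitle

\subsection*{Introduction}
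A drop of dye stirred by turbulence soon takes a shape that defies description.
One thing about it never changes: a fluid particle that started inside the drop
stays inside. So modest a fact might seem to say nothing quantitative about
turbulent dispersion. The purpose of this paper is to show that it yields an
exact statistical conservation law for two particles at any distance.

Quantities that are conserved on average along Lagrangian trajectories explain
the anomalous scaling of advected fields \cite{FGV,Celani}. As a rule their form
depends on the velocity statistics. An exception is $\left<R(t)^{-d}\right>$,
where $R$ is the distance between two tracers in $d$ dimensions. Its conservation
goes back to \cite{Furstenberg,Zeldovich}. Falkovich and Frishman \cite{FF}
showed that it holds at all times in an isotropic incompressible flow that is
linear, meaning that velocity differences are linear in the separation.
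Frishman, Boffetta, De Lillo and Liberzon \cite{FBDL} confirmed this in
simulations and extended it, in 2D, to a fluctuation relation. They also saw the
conservation end when pairs leave the linear regime. At the scales of their
laboratory data they looked for another conserved power of $R$, and found only a
slowly varying one.

The linear theory has since been taken much further. Il'yn, Kopyev, Sirota and
Zybin found $d!-1$ conserved moments of material lines, areas and volumes
\cite{IKSZ}. They proved that these are exact at all times, also in compressible
flows \cite{SIKZ}, and extended the identities to other random tensors
\cite{IKSZ2}. All of these laws involve the deformation at a single particle, so
they describe infinitesimal separations. For the inertial range there are
short-time relations \cite{FF} and phenomenological proposals \cite{Biferale}.
We know of no exact all-time law there that is independent of the velocity
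statistics and holds at a fixed initial separation.

Such a law appears once one of the particles carries an area element. Let
$d\ge2$, and let each realization of the velocity $\mathbf{v}$ be smooth in space
and generate a flow $\phi_t$ of diffeomorphisms of $\mathbb{R}^d$. The first
particle starts at the origin and the second at $\bR_0\ne0$, so that
$\bR(t)=\phi_t(\bR_0)-\phi_t(0)$. The matrix $D=\partial\bR/\partial\bR_0$ is the
deformation gradient at the second particle. A material area element attached to
this particle evolves as $\bA(t)=\cof D\,\bA_0$, where $\cof D=(\det D)D^{-T}$.
Our main result is that in a statistically isotropic flow
\begin{equation}
\label{law}
\left<\frac{\bR(t)\cdot\bA(t)}{R(t)^{d}}\right>=\frac{\bR_0\cdot\bA_0}{R_0^{d}}
\end{equation}
for all $t$ and all $R_0$, whenever the average converges absolutely. In words,
the mean solid angle under which the first particle sees the element is
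conserved. The flow need not be linear, incompressible or stationary.

The law can be traced to Gauss's theorem. Take first $\bA_0=\hat R_0$ and define
\begin{equation}
\label{W}
\chi=\frac{\bR\cdot\bA}{R_0},\qquad W=\chi\left(\frac{R_0}{R}\right)^{d},
\end{equation}
so that (\ref{law}) reads $\left<W\right>=1$. In a given realization, consider
the sphere of radius $R_0$ centred on the first particle. The flow turns it into
a closed surface $\Sigma_t$, with outward surface element
$d\boldsymbol{\Sigma}=\bA R_0^{d-1}d\Omega_0$, where $d\Omega_0$ parametrizes the
direction of $\bR_0$. However folded, $\Sigma_t$ still encloses the first
particle. Since $\nabla\cdot(\bR/R^d)=S_d\,\delta(\bR)$, with $S_d$ the area of
the unit sphere,
\begin{equation}
\label{gauss}
\int W\,d\Omega_0=\oint_{\Sigma_t}\frac{\bR\cdot d\boldsymbol{\Sigma}}{R^d}=S_d .
\end{equation}
We now use isotropy as in \cite{FBDL}. It makes $\left<W\right>$ independent of
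the direction of $\bR_0$, and therefore
\begin{equation}
\label{W1}
\left<W\right>=\int\left<W\right>\frac{d\Omega_0}{S_d}
=\left<\int W\frac{d\Omega_0}{S_d}\right>=1 .
\end{equation}
Other orientations of $\bA_0$ are treated in the next section.

In a linear flow $\bR=D\bR_0$ and $\chi=\det D$. Equation (\ref{W1}) then becomes
$\langle\det D\,|D\hat R_0|^{-d}\rangle=1$, which is one of the laws of
\cite{SIKZ}. For $\det D=1$ it is the conservation of $\left<R^{-d}\right>$. Thus
the law of \cite{FF,FBDL} continues to all scales, with a factor $\chi$ that is
invisible in the linear regime.

In the following we first discuss the range of validity of (\ref{law}) and its
companion, the conservation of $\left<\bR\cdot\bA\right>$. Next we derive the
fluctuation relation of which (\ref{W1}) is the integrated form. It contains the
2D relation of \cite{FBDL} as a special case. We then prove that these two laws
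exhaust the universal ways of combining the separation with the deformation at
one particle. Finally, we let both particles carry elements. All the results are
analytical.

\subsection*{Conservation at all scales - range of validity}
For a general $\bA_0$ the left side of (\ref{law}) is $\mathbf{w}\cdot\bA_0$, with
$\mathbf{w}=\langle(\cof D)^T\bR/R^d\rangle$. By isotropy $\mathbf{w}$ is
invariant under the rotations that fix $\bR_0$. It is therefore parallel to
$\bR_0$, and (\ref{W1}) gives $\mathbf{w}=\bR_0/R_0^d$. This completes the proof
of (\ref{law}).\footnote{For $d=2$ this step, and only this step, requires the
statistics to be invariant under reflections too.} Integrating (\ref{law}) shows
that the mean solid angle of a finite material surface is conserved as well.

If the flow is incompressible, $\Sigma_t$ also encloses a fixed volume, so that
$\oint\bR\cdot d\boldsymbol{\Sigma}=S_dR_0^d$. The same steps then give
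$\left<\chi\right>=1$ and
\begin{equation}
\label{law2}
\left<\bR(t)\cdot\bA(t)\right>=\bR_0\cdot\bA_0 .
\end{equation}
A relative of (\ref{law2}), the area of a triangle of particles, is a known zero
mode of the 2D Kraichnan model \cite{Triangle}. Combining the two laws,
\begin{equation}
\label{cov}
\left<\left(\frac{R_0}{R}\right)^{d}\right>
=1-\mathrm{Cov}\left[\chi,\left(\frac{R_0}{R}\right)^{d}\right]
\end{equation}
whenever the left side is finite. The loss of conservation seen in \cite{FBDL}
therefore measures the correlation between $\chi$ and the separation.

The averages exist under mild conditions. If $\|\nabla\mathbf{v}\|\le G$ in a
realization, then $A\le e^{(d-1)Gt}$ and $R\ge R_0e^{-Gt}$, so that
$|W|\le e^{2(d-1)Gt}$. For an incompressible flow no such bound is needed. The
map $\bR_0\to\bR$ preserves volume, and so for $m<d$
\begin{equation}
\int\left<R^{-m}\,\Theta(1-R)\right>d^dR_0=\frac{S_d}{d-m},
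\end{equation}
with $\Theta$ the step function. Hence $\left<R^{-m}\right>$ is finite for almost
every $R_0$. Since $|W|\le A(R_0/R)^{d-1}$, H\"older's inequality shows that
$\left<|W|\right>$ is finite for almost every $R_0$ provided
$\left<A^p\right><\infty$ for some $p>d$. Note that $W$ is less singular than
$R^{-d}$ by one power of $R$. Below we assume that all the averages we write
converge absolutely.

The quantity $W$ is the Jacobian of the map from $\hat R_0$ to $\hat R$, and it
becomes negative where $\Sigma_t$ folds back. By the area formula,
$\left<|W|\right>$ is the mean number of times a ray from the first particle
crosses $\Sigma_t$. Once the surface is strongly folded the law holds through
cancellations, and large statistics will be needed to observe it. The measurement
itself requires only the velocity gradient along one trajectory. Because
(\ref{gauss}) holds for each realization, $\left<W\right>=1$ in any flow at all
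if the initial direction is chosen at random, uniformly and independently of the
flow. With a fixed direction, a deviation from $1$ signals anisotropy, whatever
the value of $R_0$.

\subsection*{Conservation at all scales - fluctuation relation}
The conservation of $\left<R^{-d}\right>$ was compared in \cite{FBDL} to the
Jarzynski equality \cite{Jarzynski}. It is natural to ask for the corresponding
Crooks relation \cite{Crooks}, which should involve the backward dynamics.
Consider the fluid particle that at time $t$ is displaced by $\rho\hat e$ from the
first particle, and let $R_b$ be their distance at time zero. By isotropy the
distribution of $R_b$ does not depend on the unit vector $\hat e$. We claim that
in any isotropic flow, for every $t$ and $R_0$ and almost every $\rho$,
\begin{equation}
\label{FR}
\left<W\,\Theta(\rho-R(t))\right>=\mathrm{Prob}\left(R_b\ge R_0\,|\,\rho\right).
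\end{equation}
On the left, pairs start at the distance $R_0$ and move forward in time. On the
right, they end at the distance $\rho$ and are traced backward.

To demonstrate (\ref{FR}), let $f$ be a smooth function on $[0,\infty)$ that
vanishes at large arguments. Then
\begin{equation}
\nabla\cdot\left(f(R)\frac{\bR}{R^d}\right)=S_df(0)\,\delta(\bR)+\frac{f'(R)}{R^{d-1}} .
\end{equation}
Denote by $m(\rho)$ the fraction of the sphere of radius $\rho$, centred on the
first particle, that lies inside $\Sigma_t$. Integrating over the interior of
$\Sigma_t$ and using $f(0)=-\int_0^\infty f'd\rho$, we get for each realization
\begin{equation}
\label{flux}
\int Wf(R)\frac{d\Omega_0}{S_d}=-\int_0^\infty f'(\rho)\left[1-m(\rho)\right]d\rho .
\end{equation}
A point lies inside $\Sigma_t$ exactly when it started inside the initial sphere,
so $\left<m(\rho)\right>=\mathrm{Prob}(R_b<R_0|\rho)$. We average (\ref{flux})
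and write $f(R)=-\int f'(\rho)\Theta(\rho-R)d\rho$ on its left side. Since $f'$
is arbitrary, (\ref{FR}) follows.

Although $W$ takes both signs, the left side of (\ref{FR}) is thus always between
$0$ and $1$. It tends to $\left<W\right>=1$ as $\rho\to\infty$. Equation
(\ref{FR}) should be distinguished from the familiar equality of the forward and
backward transition densities \cite{Lundgren,Sawford}. That equality requires
incompressibility, and from pairs released at $R_0$ it gives the backward density
at the single value $R_b=R_0$. Here the same pairs give the weight of the whole
tail $R_b\ge R_0$.

In a linear incompressible flow $W=e^{-d\beta}$ with $\beta=\ln(R/R_0)$. Let $P$
be the probability density of $\beta$, and $P_b$ that of $\ln(R_b/\rho)$. Setting
$\rho=R_0e^y$ and differentiating (\ref{FR}) with respect to $y$ gives
\begin{equation}
P(y)=e^{dy}P_b(-y).
\end{equation}
In 2D the matrices $D$ and $D^{-1}$ have the same singular values, so that
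$P_b=P$. We recover $P(y)/P(-y)=e^{2y}$, the relation of \cite{FBDL}.

\subsection*{Conservation at all scales - uniqueness}
One may wonder whether the area element is really necessary, and whether other
laws of this kind have been missed. To answer this we allow an arbitrary
dependence on the separation and on the deformation at the second particle. Let
$X(t)=D(t)X_0$, with $\det X_0=1$, be a matrix whose columns are $d$ material line
elements. Let $F(\bR,X)$ be smooth for $\bR\neq0$ and $\det X=1$, and let it be a
scalar: $F(O\bR,OX)=F(\bR,X)$ for all rotations $O$.

In this section the flows are incompressible, homogeneous and isotropic,
reflections included. At $t=0$ the velocity and its gradient have finite
variances, and the acceleration $\mathbf{a}$ and its gradient have finite means.
We denote by $B(R)=\left<u_l^2\right>$ the longitudinal structure function at
$t=0$, where $\mathbf{u}$ is the relative velocity. Following \cite{FF,FBDL}, we
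test for conservation by the condition
\begin{equation}
\label{test}
\left<d^2F/dt^2\right>_{t=0}=0\quad\text{for all }\bR_0,\,X_0 .
\end{equation}

Our claim is the following. \emph{Suppose that (\ref{test}) holds in four flows
whose functions $B(R)$ are analytic for $R>0$ and linearly independent. Then}
\begin{equation}
\label{unique}
F=H(X)+\bR\cdot(\cof X\,\mathbf{b})+\frac{\bR\cdot(\cof X\,\mathbf{c})}{R^d}
\end{equation}
\emph{for some function $H$ and constant vectors $\mathbf{b}$, $\mathbf{c}$.}

The vectors $\cof X\,\mathbf{b}$ and $\cof X\,\mathbf{c}$ are material area
elements. The last two terms are therefore the quantities in (\ref{law2}) and
(\ref{law}), conserved at all times in every flow of the class. What remains,
$H$, does not involve the separation, and this is where the one-particle laws of
\cite{IKSZ,SIKZ} belong. The hypothesis on $B$ is met by any four flows with
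exponentially decaying, linearly independent energy spectra. An explicit example
is given by the Navier--Stokes solutions
$\mathbf{v}\propto e^{-\nu k^2t}\,\hat e\cos(k\,\hat n\cdot\mathbf{x}+\varphi)$
for four values of $k$, with the orthonormal pair $\hat e,\hat n$ and the phase
$\varphi$ uniformly distributed.

To demonstrate (\ref{unique}) we first turn (\ref{test}) into equations for $F$.
We extend $F$ to $\det X>0$ by $F(\bR,sX)=F(\bR,X)$ for $s>0$, and write
\begin{equation}
\partial_i=\frac{\partial}{\partial R_i},\quad E=R_i\partial_i,\quad
L_{kl}=X_{lm}\frac{\partial}{\partial X_{km}} .
\end{equation}
Repeated indices are summed, and $L_{kk}F=0$. With $\sigma_{kl}=\partial_lv_k$
taken at the second particle, we have $\dot\bR=\mathbf{u}$ and $\dot X=\sigma X$.
Also, $\ddot\bR$ is the relative acceleration and $\ddot X=(\nabla\mathbf{a})X$.
By homogeneity both have zero mean at $t=0$, so only the terms quadratic in
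$\mathbf{u}$ and $\sigma$ contribute to (\ref{test}).

Isotropy and incompressibility give the standard form
\begin{equation}
B_{ik}\equiv\left<u_iu_k\right>=B\,\delta_{ik}+g\left(R^2\delta_{ik}-R_iR_k\right),
\end{equation}
with $g=B'/[(d-1)R]$. The two-point velocity correlation tensor is symmetric and
even in $\bR$, which implies $\left<u_i\sigma_{kl}\right>=\frac12\partial_lB_{ik}$
and $\left<\sigma_{ij}\sigma_{kl}\right>=\frac12\partial_j\partial_lB_{ik}(0)$.
The latter is $B''(0)$ times a fixed tensor. Hence
\begin{equation}
\label{second}
\langle\ddot F\rangle=B_{ik}\,\partial_i\partial_kF
+(\partial_lB_{ik})\,\partial_iL_{kl}F+B''(0)\,\mathcal{D}F,
\end{equation}
where the operator $\mathcal{D}$ does not depend on the flow. Explicitly,
\begin{align}
\partial_lB_{ik}={}&g\left[(d+1)R_l\delta_{ik}-R_k\delta_{il}-R_i\delta_{kl}\right]\nonumber\\
&+\frac{g'}{R}R_l\left(R^2\delta_{ik}-R_iR_k\right).
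\end{align}
It is convenient to introduce
\begin{gather}
I=R_l\partial_kL_{kl}F,\qquad J=R_k\partial_lL_{kl}F,\nonumber\\
U=R_kR_lL_{kl}F .
\end{gather}
Equation (\ref{second}) then becomes
\begin{equation}
\label{four}
\langle\ddot F\rangle=B\,\nabla^2F+g\,\mathcal{P}+\frac{g'}{R}\,\mathcal{Q}+B''(0)\,\mathcal{D}F,
\end{equation}
where
\begin{align}
\mathcal{P}&=R^2\nabla^2F-E(E-1)F+(d+1)I-J,\nonumber\\
\mathcal{Q}&=R^2I-(E-2)U .
\end{align}

The right side of (\ref{four}) is linear in $B$, so it vanishes for every linear
combination of the four structure functions. Three independent combinations have
$B''(0)=0$. Being analytic and linearly independent, they have a Wronskian that
vanishes at most at isolated points. Away from these points their vectors
$(B,B',B'')$ span $\mathbb{R}^3$, and so do their vectors $(B,g,g'/R)$. By
continuity we conclude that everywhere
\begin{equation}
\label{three}
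\nabla^2F=0,\qquad\mathcal{P}=0,\qquad\mathcal{Q}=0 .
\end{equation}

Next we find the dependence on $\bR$. Since $F$ is a scalar,
$(L_{kl}-L_{lk})F=(R_k\partial_l-R_l\partial_k)F$. Applying $R_l\partial_k$ and
using $\nabla^2F=0$ gives
\begin{equation}
\label{IJ}
I-J=E(E+d-2)F .
\end{equation}
The equation $\mathcal{P}=0$ therefore reduces to
\begin{equation}
\label{I}
I=-\frac{d-1}{d}\,EF .
\end{equation}
As $R^2EF=(E-2)(R^2F)$, the equation $\mathcal{Q}=0$ now reads
\begin{equation}
\label{Y}
(E-2)Y=0,\qquad Y\equiv U+\frac{d-1}{d}R^2F .
\end{equation}
That is, $Y$ is homogeneous of degree $2$ in $\bR$. The tensor $L_{kl}F$ is
harmonic in $\bR$ and traceless, so $\nabla^2U=2(I+J)$. Also
$\nabla^2(R^2F)=(2d+4E)F$. With the help of (\ref{IJ}) and (\ref{I}) we obtain
\begin{equation}
\nabla^2Y=-2(E-1)(E+d-1)F .
\end{equation}
By (\ref{Y}) the left side is homogeneous of degree zero, and thus
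\begin{equation}
E(E-1)(E+d-1)F=0 .
\end{equation}
It follows that $F$ is a sum of three scalars, homogeneous in $\bR$ of the
distinct degrees $0$, $1$ and $1-d$. Each of them is harmonic. On the unit
sphere, a harmonic function of degree $\mu$ is an eigenfunction of the spherical
Laplacian with eigenvalue $-\mu(\mu+d-2)$. Here the eigenvalues are $0$,
$-(d-1)$ and $-(d-1)$, whose eigenfunctions are constant and linear respectively.
Consequently
\begin{equation}
\label{form}
F=H(X)+\bR\cdot\bT_1(X)+\frac{\bR\cdot\bT_2(X)}{R^d},
\end{equation}
where both vectors obey $\bT(OX)=O\bT(X)$ and $\bT(sX)=\bT(X)$.

It remains to find the dependence on $X$. The three terms of (\ref{form})
contribute to $Y$ with the degrees $2$, $3$ and $3-d$. By (\ref{Y}) the last two
contributions vanish, so that both $\bT_1$ and $\bT_2$ satisfy
\begin{equation}
\label{T}
R_kR_lL_{kl}(\bR\cdot\bT)=-\frac{d-1}{d}R^2\,\bR\cdot\bT .
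\end{equation}
Write $\bT=(\det X)^{1/d}X^{-T}\btau$. The vector $\btau$ is unchanged by
$X\to OX$ and by $X\to sX$. It is thus a smooth function of the positive definite
matrix $h=X^{-1}X^{-T}$, homogeneous of degree zero. With $\bxi=X^{-1}\bR$ we
have $\bR\cdot\bT=(\det X)^{1/d}\,\bxi\cdot\btau$. The operator $R_kR_lL_{kl}$ is
the derivative along $\delta X=\bR\bR^TX$, under which
\begin{equation}
\delta\ln\det X=R^2,\quad\delta\bxi=-R^2\bxi,\quad\delta h=-2\bxi\bxi^T .
\end{equation}
The first two variations produce exactly the right side of (\ref{T}). Denoting by
$\partial_{\xi}$ the derivative with respect to $h$ in the direction
$\bxi\bxi^T$, we are left with
\begin{equation}
\label{killing}
\bxi\cdot\partial_{\xi}\btau(h)=0\quad\text{for all }\bxi\text{ and }h .
\end{equation}

Take any basis $\bxi_1,\dots,\bxi_d$. The derivatives $\partial_{\xi_j}$ commute,
so by (\ref{killing}) the vector $\partial_{\xi_1}\cdots\partial_{\xi_d}\btau$ is
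orthogonal to every $\bxi_j$, and is zero. By continuity it is zero for any $d$
vectors. The matrices $\bxi\bxi^T$ span all symmetric matrices, hence all the
derivatives of $\btau$ of order $d$ vanish. On the convex cone of positive
definite matrices $\btau$ is then a polynomial. A polynomial that is homogeneous
of degree zero is constant. Finally, for $\det X=1$ we have $\bT=\cof X\,\btau$,
and (\ref{form}) turns into (\ref{unique}).

In particular, if $F$ depends on $\bR$ alone then $\mathbf{b}=\mathbf{c}=0$ and
$F$ is constant. We stress that this does not rule out a function adapted to one
particular flow, such as the slowly varying functions of \cite{FBDL}. It shows
that outside the linear regime no such function can be universal.

\subsection*{Conservation at all scales - elements on both particles}
More laws appear if the first particle carries elements too. Let the flow be
homogeneous and isotropic, reflections included, but not necessarily
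incompressible. We assume that averages may be differentiated with respect to the
initial positions, as they may when the first two spatial derivatives of the
velocity are uniformly bounded.

Differentiating (\ref{law}) with respect to the initial position of the first
particle shows at once that the dipole interaction
\begin{equation}
\left<\frac{\bl\cdot\bA-d\,(\bl\cdot\hat R)(\bA\cdot\hat R)}{R^d}\right>
\end{equation}
is conserved. Here $\bl$ is a material line element at the first particle and
$\bA$ is an area element at the second. We claim that, in addition,
\begin{equation}
\label{link}
\left<\frac{\det(\bR,\bl_1,\dots,\bl_{d-1})}{R^d}\right>=\mathrm{const}
\end{equation}
for $d-1$ line elements divided between the two particles in any way. In 3D, with
one element on each particle, this is $\left<\bR\cdot(\bl_1\times\bl_2)/R^3\right>$,
the mean integrand of Gauss's linking number.

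To demonstrate (\ref{link}), consider the $(d-1)$-form $\omega$ on the space of
pairs that assigns $\det(\bR,\delta\bR_1,\dots,\delta\bR_{d-1})/R^d$ to $d-1$
displacements of the pair. It is closed, since $\bR/R^d$ has no divergence at
$\bR\ne0$. Pulling back by the flow and averaging keeps a form closed, a fact
familiar in the theory of stochastic flows \cite{Elworthy}. Thus
$\gamma=\left<\phi_t^*\omega\right>-\omega$ is closed, and (\ref{link}) is the
statement $\gamma=0$.

Let $\gamma_k$ be the part of $\gamma$ that acts on $k$ displacements of the first
particle and $d-1-k$ of the second. It is invariant under translations, and an
orthogonal transformation $O$ multiplies it by $\det O$. Choose an orthonormal
basis containing $\hat R_0$. Reflecting each of the $d-1$ transverse axes shows
that a nonzero component of $\gamma_k$ contains every transverse basis vector
exactly once. Exchanging two such axes changes its sign. Therefore
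\begin{equation}
\gamma_k=c_k(R_0,t)\det(\bR_0,\,\cdot\,,\dots,\,\cdot\,),
\end{equation}
and (\ref{law}) says that $c_0=0$.

Suppose that $c_{k-1}=0$ for some $1\le k\le d-1$. We evaluate $d\gamma=0$ on $k$
displacements of the first particle and $d-k$ of the second. One of the former is
taken to be $\hat R_0$, and the other $d-1$ vectors form the transverse basis.
Only the derivatives of $\gamma_k$ along the $d-k$ displacements of the second
particle contribute. These are transverse, so they do not act on $c_k$, and their
$d-k$ contributions are equal. We get $(d-k)c_k=0$, and by induction $\gamma=0$.

We have not determined whether the laws with elements on both particles can be
listed as completely as in (\ref{unique}). We conclude that a universal
conservation law does exist beyond the linear regime, at every scale of an
isotropic flow, but that the distance between the particles is not enough to
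express it.

\end{document}
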